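# Optimally-convergent Squared-operator Iteration Methods for Solitary Waves of Arbitrary Degeneracy

Claude

*Autonomous unpublished manuscript*

**Summary:**

The reduced squared-operator method is proposed for solitary waves in scalar and vector wave equations with analytic nonlinearities. It converges from a full neighborhood of any solitary wave whose linearization is Fredholm, with no condition on the kernel. It uses only the residual, the linearization and its adjoint, and the order of degeneracy need not be known. After $N$ operator evaluations the error is at most $Ce^{-cN}$. When the far-field linear operator is used for acceleration, the error is at most $Ce^{-cN\log N}$. Both orders are shown to be optimal among deterministic methods. The radius of convergence is explicit, and there is a polylogarithmic bound on the number of evaluations that stays uniform through bifurcation points. Prescribed powers and isolated propagation constants are covered as well. An explicit soliton is given at which the original squared-operator method loses its geometric rate and Newton's method breaks down, while the new method converges superlinearly.

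## 1. Introduction

Most solitary waves are known only through numerical iteration, so one would like an iteration that works for all of them. The Petviashvili method converges quickly to many ground states, but often diverges for excited states [1]. Yang and Lakoba [2] overcame this with the squared-operator method (SOM), a preconditioned gradient descent on the squared residual. By linearizing the scheme, they showed that it converges locally and geometrically under a *kernel condition* (their Assumption 1): every null function of the linearization must come from a free parameter of the solution, such as its position or phase. Their power-conserving schemes need further conditions, such as a nonzero slope of the power curve. Faster schemes followed, based on mode elimination [3], conjugate gradients [4], Newton–conjugate-gradient iterations [5] and extrapolation [6]. To our knowledge, none has a convergence theorem when the kernel condition fails. It does fail at folds and at symmetry-breaking bifurcations. We call such solutions *degenerate*.

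For general equations $F(u)=0$, degeneracy is measured by the exponent $\ell$ in the bound $\operatorname{dist}(u,F^{-1}(0))\le C\|F(u)\|^{1/\ell}$. At an isolated singular solution of a smooth equation, $\ell\ge2$ [7]. The rank-$r$ Newton iteration [8] converges quadratically under a form of the kernel condition. The superlinear rates for Levenberg–Marquardt and regularized Newton methods [7, 9, 10] require $\ell<2$. Newton's method converges linearly at certain singular solutions, from starlike sets that are not full neighborhoods [11]. Adaptive gradient descent is nearly linear under fourth-order growth [12], which corresponds to $\ell=2$. Deflation [13] restores quadratic convergence, given correct rank decisions for a sequence of augmented Jacobians. Closest to our work are tensor methods, which converge superlinearly in the number of outer steps if their order is high enough for the degeneracy [14, 15, 16]. They need higher derivatives, and each step minimizes a polynomial in all the unknowns. We know of no matrix-free method with a proven geometric rate at every degenerate solution.

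In this paper we construct such a method, and show that the order of its convergence rate cannot be improved. It rests on two ideas. The first is to iterate with the squared operator only on the complement of a few slow modes, where it is well conditioned. This is a numerical Lyapunov–Schmidt reduction, related to the recursive projection method [17] and to mode elimination [3]. The second is to treat the slow modes by polynomial interpolation of the residual, as in Chebyshev rootfinding [18], on a box whose size is tied to the degree. Doubling the degree enlarges the box while preserving the accuracy of the model. Łojasiewicz's inequality then shows that the degree stays bounded, whatever $\ell$ is. Reduction, interpolation and the linear estimates we use are classical. The contribution is their coupling, and the resulting rates for all degenerate solutions.

Section 2 defines the method and proves the main theorem. Section 3 gives bounds that are independent of the degeneracy, and Section 4 proves optimality. Section 5 verifies the hypotheses for wave equations, and Section 6 treats an explicit degenerate soliton. The Appendix bounds the scalar work.

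## 2. The reduced squared-operator method for solitary waves in general nonlinear wave equations

Write the wave equation as

$$F(u)=0, \tag{2.1}$$

where $F$ maps an open subset of a real Hilbert space $X$ into a real Hilbert space $Y$. Let $L(u)=F'(u)$, and let $\dagger$ denote the adjoint. An acceleration operator $M$ can be absorbed into the norms. With the norms $\|M^{1/2}u\|_{L^2}$ on $X$ and $\|M^{-1/2}f\|_{L^2}$ on $Y$, the SOM of [2] reads

$$u_{n+1}=u_n-\Delta t\,L(u_n)^\dagger F(u_n). \tag{2.2}$$

An *evaluation* is one computation of $F(u)$, $L(u)h$ or $L(u)^\dagger y$. One SOM step thus takes two evaluations.

Let $u_0$ be the initial condition. Choose finite-dimensional subspaces $E\subset X$ and $E'\subset Y$, and an orthonormal basis $e_1,\dots,e_k$ of $E$. These are the slow modes. Let $\Pi$ be the orthogonal projection onto $E'^\perp$, and put

$$J(u)=\Pi L(u)|_{E^\perp}:E^\perp\to E'^\perp .$$

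**Assumption 1.** *There are $R>0$ and $0<\sigma\le\Lambda$ such that $F$ extends holomorphically to a neighborhood of the complex ball $\|u-u_0\|\le R$, and on this ball*

$$\|L(u)\|\le\Lambda,\qquad \|L(u)-L(v)\|\le\frac{\sigma}{4R}\|u-v\|.$$

*Moreover, $J(u_0)$ is invertible and $\|J(u_0)^{-1}\|\le1/\sigma$.*

The next assumption is needed only for the faster of our two rates.

**Assumption 2.** *For real $u$ in this ball, $L(u)^\dagger L(u)-I$ has Hilbert–Schmidt norm at most $A$.*

**Remark 2.1.** Assumption 1 is not a nondegeneracy condition. It holds near every point $u_*$ at which $F$ is analytic and $L(u_*)$ is Fredholm. Indeed, take $E=\ker L(u_*)$ and $E'=\ker L(u_*)^\dagger$, and let $2\sigma>0$ be a lower bound for $L(u_*)$ on $E^\perp$. Let $\Lambda\ge\sigma$ and $\Gamma>0$ bound $\|L\|$ and $\|F''\|$ on a complex ball of radius $3R_1$ about $u_*$, and put $R=\min(R_1,\sigma/(4\Gamma))$. If $\|u_0-u_*\|\le R$, then $\|L(u_0)-L(u_*)\|\le\sigma/4$, so Assumption 1 holds with these constants.

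**Remark 2.2.** The kernel at the unknown solution is not needed. One can instead use the spectral subspaces of $L(u_0)^\dagger L(u_0)$ and $L(u_0)L(u_0)^\dagger$ for $[0,\sigma^2)$. In the setting of Remark 2.1, their dimensions are at most those of the two kernels. By the polar decomposition, $J(u_0)$ then has the required inverse. Approximations of these subspaces to a fixed accuracy suffice, after halving $\sigma$ and $R$. We regard $E$ and $E'$ as scheme parameters, chosen once and independently of the target accuracy.

Define

$$\kappa=\frac\Lambda\sigma,\qquad a=\frac{R}{20\kappa(1+\sqrt k)},\qquad B=[-a,a]^k. \tag{2.3}$$

Let $m_0$ be the least power of two such that

$$\delta_m\equiv40\kappa(k+1)^2(2m)^k2^{-m}\le\tfrac18\quad\text{for all }m\ge m_0 .$$

If $k=0$, then $B$ is a single point.

*The inner iteration.* For $\xi\in B$ and $w\in E^\perp$, put

$$u(\xi,w)=u_0+\sum_{i=1}^k\xi_ie_i+w,\qquad G_\xi(w)=\Pi F(u(\xi,w)).$$

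Start from $w_0=0$ and set $w_{i+1}=w_i+s_i$. The correction $s_i$ is found by conjugate gradients, started from zero, on the squared-operator equation

$$J^\dagger J\,s=-J^\dagger G_\xi(w_i),\qquad J=J(u(\xi,w_i)). \tag{2.4}$$

Conjugate gradients are stopped as soon as

$$\|G_\xi(w_i)+Js\|\le\eta_i\|G_\xi(w_i)\|,\qquad \eta_i=2^{-1-2^i}.$$

This is an inexact Newton iteration [19]. Given $\beta\ge1$, we end it at the first $i$ with $\|G_\xi(w_i)\|\le\Lambda a2^{-\beta}$, and denote the output $u(\xi,w_i)$ by $V(\xi,\beta)$.

*The outer iteration.* If $\|F(u_0)\|>\Lambda a$, halt. Otherwise set $\xi^0=0$. At stage $n=1,2,\dots$, put

$$b=2^n,\qquad\varepsilon_n=\Lambda a2^{-b},$$

and make the following trial for $m=1,2,4,\dots$

1. Form the box $Q=\{\xi\in B:\ |\xi-\xi^{n-1}|_\infty\le4a\,2^{-b/m}\}$.
2. Take the tensor grid with $m$ Chebyshev zeros on each side of $Q$. Let $P$ be the polynomial, of degree less than $m$ in each variable, that equals $F(V(\zeta,b+m))$ at each node $\zeta$.
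3. Find $\hat\xi\in Q$ with $\|P(\hat\xi)\|\le\min_Q\|P\|+\varepsilon_n/2$.
4. Compute $v=V(\hat\xi,b+m)$. If $\|F(v)\|\le\varepsilon_n$, set $\xi^n=\hat\xi$ and $u_n=v$, and go to the next stage. If not, halt when $m\ge m_0$ and $Q=B$, and otherwise double $m$.

We call this scheme the reduced squared-operator method (RSOM). Step 3 involves only $k$ scalar unknowns and needs no evaluations (see the Appendix). Let $u^{(N)}$ denote the last iterate accepted within the first $N$ evaluations.

**Theorem 1.** *Let Assumption 1 hold, and suppose that (2.1) has a solution within distance $a$ of $u_0$. Then RSOM does not halt, and $u_n$ converges to a solution $u_\infty$ with $\|u_\infty-u_0\|\le R$. There are constants $C,c>0$ such that, for all $N\ge1$,*

$$\|u^{(N)}-u_\infty\|\le Ce^{-cN}. \tag{2.5}$$

*If Assumption 2 also holds, then*

$$\|u^{(N)}-u_\infty\|\le Ce^{-cN\log N}. \tag{2.6}$$

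**Proof.** Put $T(b)=b$ for (2.5), and $T(b)=b/\log(b+2)$ for (2.6). In both cases $T$ is increasing and $\frac65T(b)\le T(2b)\le2T(b)$ for $b\ge1$. Hence a sum of values of $T$ over powers of two is at most six times its last term. The first three parts of the proof use only Assumption 1, the bound $\|F(u_0)\|\le\Lambda a$, and Assumption 2 where stated.

*Reduction.* Let $\xi\in\mathbb C^k$ with $|\xi|_\infty<5a$. By (2.3),

$$\Big\|\sum\xi_ie_i\Big\|\le\frac R4,\qquad\|G_\xi(0)\|\le\Lambda a(1+5\sqrt k)\le\frac{\sigma R}4 .$$

For $\|w\|\le3R/4$, the point $u=u(\xi,w)$ lies in the ball of Assumption 1, so $\|J(u)-J(u_0)\|\le\sigma/4$. Therefore

$$\|J(u)^{-1}\|\le\frac4{3\sigma},\qquad\|G_\xi(w)-G_\xi(w')\|\ge\frac{3\sigma}4\|w-w'\| \tag{2.7}$$

for $\|w\|,\|w'\|\le3R/4$. The map $w\mapsto w-J(u_0)^{-1}G_\xi(w)$ has Lipschitz constant $1/4$ on this set, and it moves $0$ by at most $R/4$. It therefore maps the set into itself and has a unique fixed point $w(\xi)$. As a uniform limit of holomorphic iterates, $w(\xi)$ is holomorphic. It is real for real $\xi$. Put

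$$U(\xi)=u(\xi,w(\xi)),\qquad\phi(\xi)=F(U(\xi))\in E',\qquad Z=\{\xi\in B:\phi(\xi)=0\}.$$

Then $\|U(\xi)-u_0\|\le R$ and $\|\phi(\xi)\|\le2\Lambda R$. A solution within distance $a$ of $u_0$ has the form $u(\xi,w)$ with $\xi\in B$ and $\|w\|\le a$. By uniqueness it equals $U(\xi)$, so $\xi\in Z$.

*Cost of the inner iteration.* We claim that $\|G_\xi(w_i)\|\le\sigma R\eta_i$. This holds for $i=0$, since $\eta_0=1/4$. If it holds up to index $i$, then (2.7) gives

$$\|s_i\|\le\frac4{3\sigma}(1+\eta_i)\|G_\xi(w_i)\|\le\frac53R\eta_i .$$

Since $\sum\eta_i<0.41$, we have $\|w_{i+1}\|<3R/4$. Taylor's formula then gives

$$\|G_\xi(w_{i+1})\|\le\eta_i\|G_\xi(w_i)\|+\frac\sigma{8R}\|s_i\|^2\le2\sigma R\eta_i^2=\sigma R\eta_{i+1},$$

which proves the claim. Because $\sigma R=20(1+\sqrt k)\Lambda a$, step $i$ is taken only if $2^i<\beta+\log_2(10(1+\sqrt k))$.

After $j$ conjugate-gradient iterations on (2.4), the ratio $\|G_\xi+Js\|/\|G_\xi\|$ is at most the maximum of $|q|$ on the spectrum of $J^\dagger J$. Here $q$ is any polynomial of degree at most $j$ with $q(0)=1$. The spectrum lies in $[9\sigma^2/16,\Lambda^2]$, so Chebyshev polynomials give the usual bound $2e^{-3j/(2\kappa)}$.

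Under Assumption 2 we use the argument of Winther [20]. The operator $J^\dagger J-I$ is the compression to $E^\perp$ of $L^\dagger L-I-L^\dagger(I-\Pi)L$. Its Hilbert–Schmidt norm is thus at most $A_1=A+\Lambda^2\sqrt{\dim E'}$. List its eigenvalues as $t_1,t_2,\dots$ in order of decreasing modulus, adding zeros if necessary, and take

$$q(\lambda)=\prod_{i\le j}\Big(1-\frac{\lambda}{1+t_i}\Big).$$

Every spectral point other than $1+t_1,\dots,1+t_j$ has the form $1+t$ with $|t|\le|t_j|$. With $\gamma=\min(1,9\sigma^2/16)$, the inequality between geometric and quadratic means gives

$$|q(1+t)|\le\prod_{i\le j}\frac{2|t_i|}\gamma\le\Big(\frac{2A_1}{\gamma\sqrt j}\Big)^j .$$

In either case, step $i$ takes at most $CT(2^i)$ evaluations. Summing over $i$, we find that $V(\xi,\beta)$ costs at most $CT(\beta)$ evaluations. By (2.7),

$$\|V(\xi,\beta)-U(\xi)\|\le\tfrac43\kappa a2^{-\beta},\qquad\|F(V(\xi,\beta))-\phi(\xi)\|\le\tfrac43\kappa\Lambda a2^{-\beta}. \tag{2.8}$$

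*Accuracy of a trial.* On $[-1,1]$, with $x=\cos\theta$ and Chebyshev zeros $\cos\theta_j$, the Lagrange basis functions are

$$\frac1m\Big(1+2\sum_{i=1}^{m-1}\cos i\theta_j\cos i\theta\Big).$$

So the interpolation operator $\mathcal I_i$ in the variable $\xi_i$ has norm at most $2m$ in the supremum norm. Each side of $Q$ has half-length $r\le4a2^{-b/m}$. Apply the Lagrange remainder formula to $\langle\phi,y\rangle$ for real unit vectors $y$, and use Cauchy's estimate on discs of radius $4a$. This gives

$$\sup_Q\|\phi-\mathcal I_i\phi\|\le2\Big(\frac r2\Big)^m\frac{2\Lambda R}{(4a)^m}\le4\Lambda R\,2^{-b-m}.$$

Now use the identity $1-\mathcal I_1\cdots\mathcal I_k=\sum_i\mathcal I_1\cdots\mathcal I_{i-1}(1-\mathcal I_i)$, and bound the errors at the nodes by (2.8). We obtain

$$\sup_Q\|P-\phi\|\le\Big[4k\frac Ra(2m)^{k-1}+\frac43\kappa(2m)^k\Big]2^{-m}\varepsilon_n\le\delta_m\varepsilon_n .$$

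Suppose that $m\ge m_0$ and that $Q$ meets $Z$. Then $\min_Q\|P\|\le\varepsilon_n/8$. Hence $\|P(\hat\xi)\|\le5\varepsilon_n/8$ and $\|\phi(\hat\xi)\|\le6\varepsilon_n/8$, and (2.8) gives $\|F(v)\|\le7\varepsilon_n/8$. We have proved:

$$\text{a trial with }m\ge m_0\text{ is accepted whenever }Q\cap Z\ne\emptyset. \tag{2.9}$$

*RSOM does not halt.* The hypothesis of the theorem implies $\|F(u_0)\|\le\Lambda a$ and $Z\neq\emptyset$. By (2.9), the halting test in Step 4 is never met. Since $Q=B$ for $m\ge b$, every stage ends with $m\le\max(b,m_0)$. By (2.8), the accepted points satisfy

$$\|\phi(\xi^n)\|\le2\kappa\varepsilon_n. \tag{2.10}$$

*The degree stays bounded.* Łojasiewicz's inequality [21] states that if $f$ is real analytic on $\mathbb R^k$ and has a zero, then on each compact set $\operatorname{dist}(\theta,f^{-1}(0))^{2\ell}\le C|f(\theta)|$ for some $C,\ell>0$. Apply it on $[0,\pi]^k$ to

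$$f(\theta)=\|\phi(a\cos\theta_1,\dots,a\cos\theta_k)\|^2 .$$

The substitution is Lipschitz. It maps $[0,\pi]^k$ onto $B$ and $f^{-1}(0)$ onto $Z$. Therefore $\operatorname{dist}(\xi,Z)\le C\|\phi(\xi)\|^{1/\ell}$ on $B$. By (2.10), at every stage $n\ge2$,

$$\operatorname{dist}(\xi^{n-1},Z)\le C\,2^{-b/(2\ell)} .$$

Fix a power of two $m_*\ge m_0$ with $m_*>2\ell$. For all large $n$, the right-hand side is less than $4a2^{-b/m_*}$, so the box for $m=m_*$ meets $Z$. By (2.9), the stage ends with some $m\le m_*$.

*Convergence and rate.* For large $n$ we now have $|\xi^n-\xi^{n-1}|_\infty\le4a2^{-2^n/m_*}$. Hence $\xi^n$ has a limit $\xi^\infty$, which lies in $Z$ by (2.10). Put $u_\infty=U(\xi^\infty)$. Since $U$ is Lipschitz on $B$, (2.8) yields

$$\|u_n-u_\infty\|\le C\,2^{-2^n/m_*}. \tag{2.11}$$

Each late stage has boundedly many trials, and each trial runs at most $m_*^k+1$ inner iterations. The first $n$ stages therefore cost at most $CT(2^n)$ evaluations in total. If $u^{(N)}=u_n$, then $N\le CT(2^{n+1})$. This gives $2^n\ge cN$ when $T(b)=b$, and $2^n\ge cN\log N$ when $T(b)=b/\log(b+2)$. Substituting into (2.11) proves (2.5) and (2.6). ∎

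**Remark 2.3.** If the ball contains only one solution, that solution is the limit. Otherwise the limit may be a neighboring solution, as it may be for SOM. It is nonzero if $\|u_0\|>R$.

**Remark 2.4.** The dimensions of $E$ and $E'$ may differ. Known symmetries can therefore be removed by restricting $F$ to an affine slice transversal to the symmetry orbit. Then $k$ need only count the remaining null directions. Under the kernel condition one can take $k=0$, and only the inner iteration remains.

## 3. Convergence bounds independent of the degeneracy

The constants in Theorem 1 depend on the equation, in particular on $\ell$. Near a bifurcation point one also wants bounds that do not deteriorate. If $L$ has a small singular value $\lambda$, the convergence factor of SOM is $1-O(\lambda^2)$ [2]. For RSOM the corresponding mode is placed in $E$, and $\lambda$ enters neither the radius $a$ nor the following estimate.

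**Theorem 2.** *Let Assumption 1 hold. No solution is assumed to exist.*

*(a) If RSOM halts, then (2.1) has no solution within distance $a$ of $u_0$. If it does not halt, all conclusions of Theorem 1 hold.*

*(b) For every $b\ge1$, within $Cb^{k+1}$ evaluations RSOM either halts or produces an iterate with $\|F(u_n)\|\le\Lambda a2^{-b}$. The constant $C$ depends only on $k$ and $\kappa$.*

**Proof.** The first statement in (a) follows from Theorem 1. If RSOM does not halt, then (2.10) holds for all $n$, so $Z\ne\emptyset$ by compactness. The proof of Theorem 1 used the existence of a solution only through $Z\neq\emptyset$ and $\|F(u_0)\|\le\Lambda a$. This proves (a).

For (b), consider the stage with $b=2^n$. It ends or halts with $m\le\max(b,m_0)$, and with $m\le m_0$ if $k=0$. A trial costs at most $C(m^k+1)(b+m)$ evaluations, where $C$ and $m_0$ depend only on $k$ and $\kappa$. Summing over the powers of two $m$, and then over the stages, gives $Cb^{k+1}$. A general $b$ is rounded up to a power of two. ∎

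**Remark 3.1.** In principle, part (a) also removes the need for a good initial condition. Let $\mathcal K$ be a compact set of nonzero profiles at which $F$ is analytic with Fredholm derivative. By Remark 2.1, finitely many balls of the radii (2.3) cover $\mathcal K$, each with $R$ smaller than the norm of its center. Run RSOM from these centers in turn, moving on whenever a run halts. If all runs halt, $\mathcal K$ contains no solution. Otherwise the procedure converges to a nonzero solution at the rate of Theorem 1. The number of balls may be very large.

## 4. Lower bounds for arbitrary iteration methods

We now consider any deterministic method that is given $u_0$ and the scheme parameters, and learns about $F$ only through evaluations. Its queries and its outputs $u^{(N)}$ may be arbitrary functions of the previous answers. Part (a) below adapts the resisting-oracle argument of Nemirovsky [22].

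**Theorem 3.** *(a) For every such method there is an equation that satisfies the hypotheses of Theorem 1 and has a unique solution $u_*$, for which*

$$\|u^{(N)}-u_*\|\ge2^{-N-1}\quad\text{for all }N.$$

*There is another such equation, also satisfying Assumption 2, for which*

$$\|u^{(N)}-u_*\|\ge\frac{2^{-N-1}}{(N+1)!}\quad\text{for all }N.$$

*(b) Fix $k\ge1$. Suppose that a method reaches $\|F(u^{(N)})\|\le\Lambda a2^{-b}$ for all equations satisfying the hypotheses of Theorem 1 with this $k$ and $\kappa=1$. Then $N\ge c_kb^k$ for all large $b$, where $c_k>0$.*

**Proof.** (a) Let $X=Y$ be infinite-dimensional, and let $u_0=0$. For an orthonormal sequence $f_1,f_2,\dots$ to be chosen, put

$$F(u)=u-Ku-f_1,\qquad Ku=\sum_{j\ge1}\alpha_j\langle u,f_j\rangle f_{j+1}.$$

Take $\alpha_j=1/2$ for the first claim and $\alpha_j=1/(2j)$ for the second. Since $\|K\|\le1/2$, Assumption 1 holds with $E=E'=\{0\}$, $\sigma=1/2$, $\Lambda=3/2$ and $R=120$. Thus $a=2$. In the second case $K$ is Hilbert–Schmidt, and Assumption 2 holds with $A=2$. The unique solution is $u_*=\sum_{j\ge0}K^jf_1$, and $\|u_*\|<2$.

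The $i$-th evaluation is determined by $f_1$ and by $Kx_i$ or $K^\dagger x_i$, for one vector $x_i$ selected by the method. Choose $f_1$ arbitrarily. Suppose that $f_1,\dots,f_{N+1}$ have been chosen and determine the first $N$ answers. They then determine $x_{N+1}$ and $u^{(N)}$. Choose a unit vector $f_{N+2}$ orthogonal to

$$f_1,\dots,f_{N+1},\qquad x_1,\dots,x_{N+1},\qquad u^{(N)} .$$

All later $f_j$ will also be orthogonal to $x_{N+1}$. Hence $Kx_{N+1}$ and $K^\dagger x_{N+1}$ depend only on $f_1,\dots,f_{N+2}$, and the induction continues. For the resulting equation,

$$\|u^{(N)}-u_*\|\ge\langle u_*,f_{N+2}\rangle=\alpha_1\cdots\alpha_{N+1}.$$

(b) Take $X=E=\mathbb R^k$, $Y=E'=\mathbb R$, $u_0=0$ and $\sigma=\Lambda=R=1$. The condition on $J$ is then vacuous. Put $\varepsilon=a2^{-b}$, and answer the $N$ queries as if $F\equiv2\varepsilon$.

If $N+1<\nu^k$ for an integer $\nu$, there is a nonzero polynomial $q$, of degree less than $\nu$ in each variable, that vanishes at the $N$ base points of the queries and at the output. Normalize it so that $\max|q|=1$ on the cube $[-a/\sqrt k,a/\sqrt k]^k$. The function $F=2\varepsilon(1-q^2)$ gives the same answers. It has a zero within distance $a$ of $u_0$, and it equals $2\varepsilon$ at the output.

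Bernstein's bound on the growth of a polynomial away from an interval, applied in each variable, gives $|q|\le C_k^\nu$ on the complex ball of radius 2. By Cauchy's estimates, $\|F'\|$ and $\|F''\|$ are at most $C\varepsilon C_k^{2\nu}$ on the complex unit ball. This is below $1/4$ if $\nu=\lfloor cb\rfloor$, with $c$ small and $b$ large. Then Assumption 1 holds and the method fails. Hence $N+1\ge\lfloor cb\rfloor^k$. ∎

**Remark 4.1.** Part (a) shows that the orders $N$ and $N\log N$ in the exponents of Theorem 1 are optimal, even for linear equations. Degeneracy therefore affects only the constants. Part (b) shows that Theorem 2(b) is within one factor of $b$ of the best uniform bound. These lower bounds concern the classes defined by Assumptions 1 and 2, rather than any particular differential equation.

## 5. The method for fixed propagation constants, conserved quantities and isolated solitary waves

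Consider a real vector wave equation

$$Du+g(x,u)=0,\qquad x\in\mathbb R^d,\quad d\le3. \tag{5.1}$$

Assume that $D:H^2\to L^2$ is bounded and has a bounded inverse. Usually $D$ is the far-field linear operator, with constant or periodic coefficients, and invertibility means that the propagation constant lies in a spectral gap.

Assume also that $g$ is measurable in $x$ and real for real $u$, with $g(x,0)=0$ and $g_u(\cdot,0)\in L^2$. Finally, assume that for each $\rho>0$ there is $\delta>0$ such that $g(x,\cdot)$ is holomorphic on $\{|\mathrm{Re}\,u|<\rho,\ |\mathrm{Im}\,u|<\delta\}$ and bounded there uniformly in $x$. Polynomial and saturable nonlinearities qualify, and so do all the equations in the examples of [2].

We use three formulations, each with unknown $z\in L^2$.

1. With $u=D^{-1}z$, put $F(z)=z+g(x,D^{-1}z)$.
2. With $u=M^{-1}z$, where $M=c-\Delta$ and $c>0$, put $F(z)=DM^{-1}z+g(x,M^{-1}z)$. This avoids inverting a periodic operator.
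3. Suppose that $D=D_\mu$ depends affinely on unknown propagation constants $\mu\in\mathbb R^r$, and is invertible at the solution. Let the constraints be $\Phi(u)=0$, where $\Phi:H^2\to\mathbb R^{r'}$ is analytic. With $u=D_\mu^{-1}z$, put $F(z,\mu)=(z+g(x,u),\ \Phi(u))$. This covers prescribed powers and energies. With no constraints, it covers isolated solitary waves.

**Theorem 4.** *Let $u_*\in H^2$ be any solution of (5.1), satisfying the constraints in formulation 3. In each formulation there are scheme parameters and a neighborhood of this solution from which RSOM converges in $H^2$ to a solution. The rate is (2.6) in formulations 1 and 3, and (2.5) in formulation 2. The limit can be confined to any prescribed neighborhood of $u_*$ by decreasing $R$.*

**Proof.** Since $H^2\subset L^\infty$, all $u$ in a small complex ball about $u_*$ take values in a fixed compact convex subset of a domain of holomorphy of $g$. We may take this subset to contain $0$. Cauchy's estimates give, pointwise in $x$,

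$$|g(x,u)|\le C|u|,\qquad|g_u(x,u)|\le|g_u(x,0)|+C|u|,$$

$$|g(x,u+h)-g(x,u)-g_u(x,u)h|\le C|h|^2 .$$

Also $\||h|^2\|_{L^2}\le C\|h\|_{H^2}^2$. Hence $u\mapsto g(x,u)$ is holomorphic from this ball into $L^2$. Its derivative is multiplication by $W=g_u(x,u)$, and $\|W\|_{L^2}$ is bounded on the ball.

The operator $W(1-\Delta)^{-1}$ has kernel $W(x)G(x-y)$, where $\widehat G(\omega)$ is a multiple of $(1+|\omega|^2)^{-1}$. For $d\le3$ we have $G\in L^2$, so this operator has Hilbert–Schmidt norm at most $C\|W\|_{L^2}$. The same holds for $WD^{-1}$ and $WM^{-1}$, because $(1-\Delta)D^{-1}$ and $(1-\Delta)M^{-1}$ are bounded.

In formulation 1, $L=I+WD^{-1}$ is therefore Fredholm and satisfies Assumption 2. In formulation 2, $L$ is a compact perturbation of the isomorphism $DM^{-1}$, so it is Fredholm. In formulation 3, $D_\mu^{-1}$ is analytic in $\mu$, and the extra rows and columns of $L$ have finite rank. Thus $L$ differs from the map $(h,\mu')\mapsto(h,0)$ by an operator of locally bounded Hilbert–Schmidt norm. It is again Fredholm and satisfies Assumption 2.

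Remark 2.1 and Theorem 1 now apply. The map from the unknowns to $u\in H^2$ is locally Lipschitz, so the rates carry over to $u$. ∎

**Remark 5.1.** No condition is placed on the kernel, on the slope of the power curve, or on the matrix of derivatives of the conserved quantities. Conditions of these kinds appear in all six theorems of [2].

## 6. Example of a degenerate solitary wave

**Example 6.1.** For an integer $p\ge3$, consider even solutions of the perturbed Manakov system

$$u_{xx}-u+(u^2+v^2)u=0,\qquad v_{xx}-v+(u^2+v^2)v+v^p=0. \tag{6.1}$$

It has the soliton $(S,0)$, where $S=\sqrt2\,\mathrm{sech}\,x$. The linearization there is $\mathrm{diag}(L_+,L_-)$, with $L_+=\partial_{xx}-1+3S^2$ and $L_-=\partial_{xx}-1+S^2$. On even functions $L_+$ is invertible, and the kernel of $L_-$ is spanned by $S$.

This soliton is isolated. Multiplying the two equations by $v$ and $u$, subtracting and integrating gives $\int uv^p\,dx=0$. Suppose that solutions with $v\ne0$ converged to $(S,0)$. Then $L_-(v/\|v\|)\to0$, so a subsequence of $v/\|v\|$ would converge to $\pm S/\|S\|$. This contradicts $\int uv^p\,dx=0$. When $v=0$, the invertibility of $L_+$ forces $u=S$.

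The kernel condition therefore fails. At $(S\cos\theta,S\sin\theta)$ the residual is $(0,S^p\sin^p\theta)$, so $\ell\ge p$. This is outside the range of the fast rates in [7–10, 12].

*(a) SOM loses its geometric rate.* Let $0<\Delta t<2/\|L\|^2$, with $L$ evaluated at the soliton. This is the admissible range in [2]. Write the error as $t_n\psi+y_n$, where $\psi$ is a unit null vector and $y_n\perp\psi$. The derivative of (2.2) at the soliton is $I-\Delta t\,L^\dagger L$. It fixes $\psi$ and has norm $q<1$ on $\psi^\perp$. So if $\|y_n\|\le|t_n|\le\delta$, then

$$|t_{n+1}|\ge|t_n|-Ct_n^2,\qquad\|y_{n+1}\|\le q|t_n|+Ct_n^2 .$$

For small $\delta$, the cone $\|y\|\le|t|$ is preserved and $1/|t_{n+1}|\le1/|t_n|+2C$. An orbit that starts in this cone with $t_0\neq0$ either leaves the region $|t|\le\delta$, or has error at least $(1/|t_0|+2Cn)^{-1}$ for all $n$.

*(b) Newton's method breaks down arbitrarily close to the soliton.* Consider the profiles $\rho S(\cos\theta,\sin\theta)$. After a rotation of components, the linearization at such a profile is

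$$\mathrm{diag}(\partial_{xx}-1+3\rho^2S^2,\ \partial_{xx}-1+\rho^2S^2)+O(\theta^{p-1}).$$

It is self-adjoint in $L^2$. Its simple eigenvalue $\lambda(\rho,\theta)$ near zero satisfies $\partial_\rho\lambda(1,0)=2\int S^4/\int S^2>0$. Hence $\lambda$ vanishes on a curve $\rho(\theta)=1+O(\theta^{p-1})$, with eigenfunction $S(-\sin\theta,\cos\theta)+O(\theta^{p-1})$. The residual is

$$\rho(\rho^2-1)S^3(\cos\theta,\sin\theta)+(0,\rho^pS^p\sin^p\theta).$$

On the curve, its inner product with this eigenfunction is

$$\theta^p\Big(\int S^{p+1}dx+o(1)\Big)+O(\theta^{2p-2}).$$

This is nonzero for small $\theta\ne0$, because $p\ge3$. Thus Newton's linear system has no solution on the curve, and the Newton correction is unbounded near it.

*(c) RSOM converges superlinearly.* The proof of Theorem 4 applies to the subspace of even functions, with $k=1$. Since the soliton is isolated, RSOM converges to it from a full neighborhood. For every $p$, the error after $N$ evaluations is at most $Ce^{-cN\log N}$.

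## 7. Summary

We have removed the kernel condition from the convergence theory of squared-operator methods for analytic wave equations. RSOM converges near every solitary wave with Fredholm linearization. Its error is $O(e^{-cN})$ in general, and $O(e^{-cN\log N})$ with far-field acceleration. Both orders are optimal. Its radius of convergence and its polylogarithmic bound for the residual remain uniform through bifurcation points.

The results have limits. They assume exact arithmetic, and they do not cover non-analytic nonlinearities or embedded solitons. A trial uses $m^k$ nodes, so the method is intended for small $k$. The constant $c$ depends on the degeneracy, and we have not optimized it. No numerical experiments are reported, and we make no claim about running times on nondegenerate problems, where the schemes of [2–6] are simpler.

## Appendix: Cost of the polynomial minimization

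Rescale $Q$ to $[-1,1]^k$. Then $\|P\|^2$ is a real polynomial in $k$ variables, whose coefficients come from at most $m^{2k}$ inner products of nodal residuals. For $k=1$, Step 3 of RSOM amounts to locating the roots of one polynomial.

In general, fix $k$ and $m$. By Tarski's quantifier elimination [23], a fixed number of arithmetic operations and comparisons decides whether $\|P\|\le t$ somewhere on a given sub-box. The function $\|P\|$ is bounded by $C\Lambda R$, and by Markov's inequality so is its Lipschitz constant.

Bisection in $t$ uses $O(b)$ such tests to find $t$ with

$$\min_Q\|P\|\le t\le\min_Q\|P\|+\varepsilon_n/4 .$$

Next bisect the box repeatedly, always keeping a half that contains a point with $\|P\|\le t$. After $O(b)$ more tests, $\|P\|$ varies by at most $\varepsilon_n/4$ on the remaining box. Any point of that box serves as $\hat\xi$.

The proof of Theorem 1 shows that $m$ is bounded over all stages. Reaching accuracy $\varepsilon$ therefore takes $O(\log(1/\varepsilon))$ scalar operations in Step 3. Apart from the inner products, none of this work involves the spatial grid.

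## References

1. D. E. Pelinovsky and Yu. A. Stepanyants, Convergence of Petviashvili's iteration method for numerical approximation of stationary solutions of nonlinear wave equations, *SIAM J. Numer. Anal.* 42 (2004).
2. J. Yang and T. I. Lakoba, Universally-convergent squared-operator iteration methods for solitary waves in general nonlinear wave equations, *Stud. Appl. Math.* 118 (2007); arXiv:nlin/0702033.
3. T. I. Lakoba and J. Yang, A mode elimination technique to improve convergence of iteration methods for finding solitary waves, arXiv:0706.1615.
4. T. I. Lakoba, Conjugate gradient method for finding fundamental solitary waves, *Physica D* 238 (2009).
5. J. Yang, Newton-conjugate-gradient methods for solitary wave computations, *J. Comput. Phys.* 228 (2009).
6. J. Álvarez and A. Durán, On Petviashvili type methods for traveling wave computations: acceleration techniques, arXiv:1504.06476.
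7. M. Ahookhosh, F. J. Aragón Artacho, R. M. T. Fleming and P. T. Vuong, Local convergence of the Levenberg–Marquardt method under Hölder metric subregularity, arXiv:1703.07461.
8. Z. Zeng, A Newton's iteration converges quadratically to nonisolated solutions too, *Math. Comp.* 92 (2023).
9. B. Symoens, M. Rahimi and M. Ahookhosh, Inexact Levenberg–Marquardt methods under Hölder metric subregularity, arXiv:2507.16461.
10. C.-p. Lee and S. J. Wright, Revisiting superlinear convergence of proximal Newton-like methods to degenerate solutions, arXiv:2602.10470.
11. A. Griewank, *Analysis and Modification of Newton's Method at Singularities*, Ph.D. thesis, Australian National University, 1980.
12. D. Davis, D. Drusvyatskiy and L. Jiang, Gradient descent with adaptive stepsize converges (nearly) linearly under fourth-order growth, arXiv:2409.19791; see also D. Davis and D. Drusvyatskiy, arXiv:2604.13393.
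13. A. Leykin, J. Verschelde and A. Zhao, Newton's method with deflation for isolated singularities of polynomial systems, *Theoret. Comput. Sci.* 359 (2006).
14. N. Doikov and Yu. Nesterov, Local convergence of tensor methods, arXiv:1912.02516.
15. Y. Qian and S. Pan, A superlinear convergence framework for Kurdyka–Łojasiewicz optimization, arXiv:2210.12449.
16. K. Welzel, Y. Liu, R. A. Hauser and C. Cartis, Local convergence of adaptively regularized tensor methods, arXiv:2510.25643.
17. G. M. Shroff and H. B. Keller, Stabilization of unstable procedures: the recursive projection method, *SIAM J. Numer. Anal.* 30 (1993).
18. J. P. Boyd, Computing zeros on a real interval through Chebyshev expansion and polynomial rootfinding, *SIAM J. Numer. Anal.* 40 (2002).
19. R. S. Dembo, S. C. Eisenstat and T. Steihaug, Inexact Newton methods, *SIAM J. Numer. Anal.* 19 (1982).
20. R. Winther, Some superlinear convergence results for the conjugate gradient method, *SIAM J. Numer. Anal.* 17 (1980).
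21. S. Łojasiewicz, *Ensembles semi-analytiques*, IHES notes, 1965.
22. A. S. Nemirovsky, Information-based complexity of linear operator equations, *J. Complexity* 8 (1992).
23. A. Tarski, *A Decision Method for Elementary Algebra and Geometry*, University of California Press, 1951.
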